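\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\db}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Analytic dependence of weighted Bergman kernels]
{Analytic Dependence of Distance-Weighted Bergman Kernels via a Neumann Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta$ be the boundary distance of a bounded pseudoconvex domain in
$\mathbb C^n$ with $C^2$ boundary. Marinescu and Xing proved that the
Bergman kernel of $\delta^t\,dV$ is real analytic in $t\in(-1,\infty)$,
with factorial bounds and an explicit formula for its parameter
derivatives. We give a short proof of their theorem. Near each exponent,
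H\"ormander's estimate for one plurisubharmonic weight produces a strict
contraction whose resolvent parametrizes all the nearby weighted Bergman
spaces. The Bergman projections are then given by a closed formula that is
analytic in operator norm, and the derivative formula follows by comparing
Taylor coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\mathbb C^n$ is a bounded pseudoconvex domain with
$C^2$ boundary, and $\delta(z)=\operatorname{dist}(z,\partial\Omega)$. For
real $t$ put
\[
L^2_t=L^2(\Omega,\delta^t\,dV),\qquad
\langle f,g\rangle_t=\int_\Omega f\bar g\,\delta^t\,dV,\qquad
A^2_t=L^2_t\cap\mathcal O(\Omega).
\]
Let $P_t:L^2_t\to A^2_t$ be the orthogonal projection and $K_t(z,w)$ the
reproducing kernel of $A^2_t$. Since $\delta$ is bounded, $L^2_\sigma$
embeds continuously in $L^2_t$ when $\sigma\le t$.

The derivatives of $K_t$ in $t$ are described by the following operators.
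Let $\Lambda_m$ be the set of tuples $\alpha=(\alpha_1,\dots,\alpha_p)$ of
positive integers, of any length, with sum $m$. Write
$\alpha!=\alpha_1!\cdots\alpha_p!$ and, whenever the expressions make sense,
\[
P_{t,j}f=-P_t\bigl((\log\delta)^jf\bigr),\qquad
P_{t,\alpha}=P_{t,\alpha_p}\circ\cdots\circ P_{t,\alpha_1}.
\]
Our purpose is to give a simpler proof of the main result of Marinescu and
Xing \cite[Theorem~1.3]{MX}.

\begin{theorem}[Marinescu--Xing]\label{th:main}
The kernel $K_t(z,w)$ is smooth on $\Omega\times\Omega\times(-1,\infty)$
and real analytic in $t$. More precisely, each compact interval
$J\subset(-1,\infty)$ admits a number $R_J>0$ such that
\begin{equation}\label{eq:main}
\sup_{t\in J}\|\partial_t^mK_t\|_{C^\ell(S\times S)}
\le C_{J,S,\ell}\,R_J^{-m}\,m!
\end{equation}
for all $S\Subset\Omega$ and all integers $\ell,m\ge0$. For $t>-1$,
$z,w\in\Omega$ and $m\ge1$, all the compositions below are well defined,
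and
\begin{equation}\label{eq:formula}
\partial_t^mK_t(z,w)
=\sum_{\alpha\in\Lambda_m}\frac{m!}{\alpha!}\,
P_{t,\alpha}\bigl(K_t(\cdot,w)\bigr)(z).
\end{equation}
\end{theorem}

We deduce it from a statement about the projections.

\begin{theorem}\label{th:projection}
For every $t_0>-1$ there is $\varepsilon>0$ with the following property.
If $t_0-\varepsilon<\sigma<t_0$, then $P_t$ maps $L^2_\sigma$ boundedly into
$A^2_\sigma$ for $\sigma<t<t_0+\varepsilon$, and on this interval
$t\mapsto P_t$ is real analytic in the norm of
$\mathcal L(L^2_\sigma,A^2_\sigma)$.
\end{theorem}

Analytic dependence under bounded perturbations of the logarithm of the
density is due to Pasternak-Winiarski \cite{PW}; see also
\cite{ChenLectures}. In that case the Bergman space stays fixed as a set,
and it suffices to invert a family of operators on it. Engli\v s
\cite{Englis} continued weighted kernels meromorphically in the exponent on
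smooth strictly pseudoconvex domains. In Theorem~\ref{th:main} the
difficulty is that the space $A^2_t$ moves with $t$ and no description of
it by pseudodifferential operators is available.

The proof in \cite{MX} first shows that $P_t$ is bounded on nearby weighted
spaces. This step combines Chen's $\db$-estimate for $\delta^t$
\cite{Chen}, made uniform in $t$, with a Diederich--Forn\ae ss exhaustion
\cite{DF} and the method of Berndtsson--Charpentier \cite{BC}. The
projection is then extended by duality, conjugated by complex powers of
$\delta$, and inserted in an identity of Kerzman--Stein type \cite{KS}.
Formula \eqref{eq:formula} is proved there by an induction with cutoffs and
a commutation lemma.

We replace these steps by a parametrization of the spaces themselves. Let
$r$ be $\delta$ smoothed in the interior, and let $\omega=\db\log r$. A
function $g$ is $r^s$ times a holomorphic function exactly when
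$\db g=sg\omega$. For $g=\sum s^kg_k$ this equation becomes
\[
\db g_0=0,\qquad \db g_{k+1}=g_k\,\omega .
\]
The recursion is never obstructed, because $\omega\wedge\omega=0$. With a
weight comparable to $\delta^{t_0+2}$, H\"ormander's estimate makes the
series converge on a disc of radius greater than $1$ as soon as $t_0>-1$.
The value $s=-1$ then gives the space $A^2_{t_0}$. Besides H\"ormander's
estimate, we use only two classical facts about $\delta$, recalled in
Section~\ref{sec:prelim}.

Several ingredients come from earlier work. Lemma~\ref{le:weight} is the
Levi form computation of Diederich and Forn\ae ss \cite{DF}. Adding a large
multiple of $|z|^2$ to the weight goes back to Kohn \cite{Kohn}, and Chen
\cite{Chen} used it to reach all exponents $t>-1$. Power series of iterated
minimal solutions of $\db$ are a standard tool of deformation theory; see
Liu and Zhu \cite{LZ} for their resolvent form, and Adachi \cite{Adachi}
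for a recursive construction of weighted Bergman functions on disc bundles.
As in \cite{MX}, we pass from an analytic family of operators to
\eqref{eq:main} by means of a radial test function and Cauchy's estimates.

Section~\ref{sec:prelim} constructs the weight.
Section~\ref{sec:analytic} proves Theorem~\ref{th:projection} and the
estimate \eqref{eq:main}, and Section~\ref{sec:formula} proves
\eqref{eq:formula}.

\section{Preliminaries}\label{sec:prelim}

A map from a real interval to a complex Banach space is called
\emph{analytic} if it is locally the sum of a norm-convergent power series.
Such a map extends holomorphically near each point. Products, adjoints and,
where they exist, inverses of analytic families of bounded Hilbert space
operators are analytic.

\subsection{H\"ormander's estimate}

For a real $C^2$ function $u$ and $\xi\in\mathbb C^n$, write
$L(u;\xi)=\sum u_{j\bar k}\xi_j\bar\xi_k$ and
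$\partial u(\xi)=\sum u_j\xi_j$, where subscripts on $u$ denote complex
derivatives. If $\varphi$ is strictly plurisubharmonic and
$v=\sum v_k\,d\bar z_k$, set
\[
|v|^2_{i\partial\db\varphi}
=\sup_{\xi\ne0}\frac{|\sum v_k\bar\xi_k|^2}{L(\varphi;\xi)} .
\]
All $\db$-equations are understood in the sense of distributions.

\begin{theorem}[\cite{Hormander,Demailly}]\label{th:H}
Let $\varphi\in C^2(\Omega)$ be strictly plurisubharmonic, and let $v$ be a
$\db$-closed $(0,1)$-form with $L^2_{\mathrm{loc}}$ coefficients. Then
$\db u=v$ has a solution with
\[
\int_\Omega|u|^2e^{-\varphi}\,dV
\le\int_\Omega|v|^2_{i\partial\db\varphi}\,e^{-\varphi}\,dV,
\]
provided that the right-hand side is finite.
\end{theorem}

\subsection{A plurisubharmonic weight}

By Oka's lemma, $-\log\delta$ is plurisubharmonic on $\Omega$
\cite[Section~2.6]{HormanderBook}. Since $\partial\Omega$ is $C^2$, the
function $\delta$ is $C^2$ near the boundary, with $|\nabla\delta|=1$ and
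bounded second derivatives \cite[Lemma~14.16]{GT}. Choose
$\theta\in C_c^\infty(\Omega,[0,1])$ equal to $1$ on a sufficiently large
compact set, and put
\[
r=\theta+(1-\theta)\delta,\qquad \omega=\db\log r .
\]
Then $r\in C^2(\Omega)$ is positive, $\log(\delta/r)$ is bounded, and
$\omega$ is a $\db$-closed form with $C^1$ coefficients.

\begin{lemma}\label{le:weight}
For every $a>1$ there are $T>0$ and $c>1$ such that
$\varphi=T|z|^2-a\log r$ is strictly plurisubharmonic and
$|\omega|_{i\partial\db\varphi}\le1/c$ on $\Omega$.
\end{lemma}

\begin{proof}
Put $X=|\partial(\log r)(\xi)|$. Off the support of $\theta$ we have
$r=\delta$ and
\[
L(-\log\delta;\xi)=X^2-L(\delta;\xi)/\delta .
\]
Let $\xi'$ be the orthogonal projection of $\xi$ onto $\ker\partial\delta$.
Oka's lemma gives $L(\delta;\xi')\le0$. Since $\sum|\delta_j|^2=1/4$, we
have $|\xi-\xi'|=2\delta X$. The second derivatives of $\delta$ are bounded
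there, so
\[
L(\delta;\xi)\le L(\delta;\xi)-L(\delta;\xi')\le C\delta|\xi|X .
\]
On the compact support of $\theta$, the first and second derivatives of
$\log r$ are bounded. After enlarging $C$, we therefore have on all of
$\Omega$
\[
L(-\log r;\xi)\ge X^2-C|\xi|X-C|\xi|^2 .
\]
Fix $c$ with $1<c<\sqrt a$. As
$aC|\xi|X\le(a-c^2)X^2+C'|\xi|^2$, every sufficiently large $T$ gives
$L(\varphi;\xi)\ge c^2X^2+|\xi|^2$. This proves both assertions.
\end{proof}

\section{Real analyticity}\label{sec:analytic}

Multiplication by $\delta^{t/2}$ identifies $A^2_t$ isometrically with the
closed subspace $\delta^{t/2}A^2_t$ of the unweighted space $L^2_0$. The
main step is to parametrize these subspaces analytically.

\begin{proposition}\label{prop:param}
For every $t_0>-1$ there are a Hilbert space $A$, an open interval
$I\ni t_0$, and an analytic family $G_t\in\mathcal L(A,L^2_0)$, $t\in I$,
such that each $G_t$ is an isomorphism of $A$ onto $\delta^{t/2}A^2_t$.
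\end{proposition}

\subsection{The Neumann series}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
Apply Lemma~\ref{le:weight} with $a=t_0+2>1$. Let
$H=L^2(\Omega,e^{-\varphi}dV)$, and consider its closed subspaces
\[
A=H\cap\mathcal O(\Omega),\qquad E=\{g\in H:\db(g\omega)=0\}.
\]
If $u,g\in H$ and $\db u=g\omega$, then
$\db(u\omega)=g\,\omega\wedge\omega=0$. Thus
\begin{equation}\label{eq:E}
u,g\in H,\quad \db u=g\omega\quad\Longrightarrow\quad u\in E .
\end{equation}
In particular, $A\subset E$.

For $g\in E$, let $Ng$ be the solution of $\db u=g\omega$ of least norm in
$H$. By Theorem~\ref{th:H} and Lemma~\ref{le:weight}, it exists and
satisfies $\|Ng\|_H\le c^{-1}\|g\|_H$. It is the unique solution orthogonal
to $A$, so it depends linearly on $g$. By \eqref{eq:E}, $N$ maps $E$ into
itself. Hence
\[
(\Id-sN)^{-1}=\sum_{k\ge0}s^kN^k,\qquad -c<s<c,
\]
is an analytic family of automorphisms of $E$.

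For $g\in E$ we have $\db(g-sNg)=\db g-sg\omega$, and therefore
\[
(\Id-sN)g\in A
\iff \db g=sg\omega
\iff r^{-s}g\in\mathcal O(\Omega).
\]
Any $g\in H$ satisfying the last two conditions lies in $E$, again by
\eqref{eq:E}. It follows that
\begin{equation}\label{eq:range}
(\Id-sN)^{-1}A=H\cap r^s\mathcal O(\Omega).
\end{equation}

Let $I=(a-2c,a+2c)$, which contains $t_0=a-2$ because $c>1$. For $t\in I$
and $f\in A$ define
\[
G_tf=(\delta/r)^{t/2}\,r^{a/2}\,(\Id-sN)^{-1}f,\qquad s=\frac{t-a}2 .
\]
Recall that $e^{-\varphi}=r^ae^{-T|z|^2}$ and that $\log(\delta/r)$ is
bounded. Multiplication by $(\delta/r)^{t/2}r^{a/2}$ is thus an isomorphism
from $H$ onto $L^2_0$, analytic in $t$. It sends $r^sh$ to $\delta^{t/2}h$.
By \eqref{eq:range}, $G_t$ is an isomorphism of $A$ onto
$L^2_0\cap\delta^{t/2}\mathcal O(\Omega)=\delta^{t/2}A^2_t$.
\end{proof}

\subsection{The projection}

\begin{proof}[Proof of Theorem~\ref{th:projection}]
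Since $G_{t_0}$ is bounded below, $G_{t_0}^*G_{t_0}$ is invertible on $A$.
By continuity, there is $\varepsilon>0$ such that $G_y^*G_\sigma$ is
defined and invertible whenever $|y-t_0|<3\varepsilon$ and
$|\sigma-t_0|<3\varepsilon$.

Let $\sigma$ and $t$ be as in the theorem, and put $y=2t-\sigma$, so that
$\sigma<t<y<t_0+3\varepsilon$. We claim that
\begin{equation}\label{eq:P}
P_tf=\delta^{-\sigma/2}\,G_\sigma\bigl(G_y^*G_\sigma\bigr)^{-1}
G_y^*\bigl(\delta^{\sigma/2}f\bigr),\qquad f\in L^2_\sigma .
\end{equation}
Denote the right-hand side by $h$. Then $h\in A^2_\sigma\subset A^2_t$ and
$G_y^*\bigl(\delta^{\sigma/2}(f-h)\bigr)=0$. Thus
$\delta^{\sigma/2}(f-h)$ is orthogonal to the range $\delta^{y/2}A^2_y$ of
$G_y$. For $g\in A^2_t\subset A^2_y$ we obtain
\[
\langle f-h,g\rangle_t
=\bigl\langle\delta^{\sigma/2}(f-h),\,\delta^{y/2}g\bigr\rangle_0=0 .
\]
So $h=P_tf$, as claimed. For fixed $\sigma$, the right-hand side of
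\eqref{eq:P} is an analytic function of $t$ with values in
$\mathcal L(L^2_\sigma,A^2_\sigma)$.
\end{proof}

\subsection{The kernel}

\begin{proof}[Proof of \eqref{eq:main} and of smoothness]
Fix $t_0>-1$ and one $\sigma$ as in Theorem~\ref{th:projection}. There is
$R=R(t_0)>0$ such that $P_t$ extends to a holomorphic family
$P_\tau\in\mathcal L(L^2_\sigma,A^2_\sigma)$ on the disc
$D=\{|\tau-t_0|<3R\}$.

Given $S\Subset\Omega$, take an open set $U$ with
$S\Subset U\Subset\Omega$. Let $\chi\in C_c^\infty(\mathbb C^n)$ be real
and radial with integral $1$. We choose its support so small that the
translates $\chi_w=\chi(\cdot-w)$, $w\in U$, are supported in a fixed
compact subset of $\Omega$. The mean value property gives
$\langle g,\delta^{-t}\chi_w\rangle_t=g(w)$ for $g\in A^2_t$, that is,
\begin{equation}\label{eq:K}
K_t(\cdot,w)=P_t(\delta^{-t}\chi_w).
\end{equation}
A second use of the mean value property shows that, for real $\tau\in D$,
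the kernel $K_\tau(z,w)$ equals
\[
F(\tau,z,w)=\int_\Omega\chi_z\,P_\tau(\delta^{-\tau}\chi_w)\,dV,
\qquad z,w\in U .
\]
The map $(\tau,w)\mapsto\delta^{-\tau}\chi_w\in L^2_\sigma$ is smooth, and
holomorphic in $\tau$. Integration against $\chi_z$ is a bounded functional
on $L^2_\sigma$ that depends smoothly on $z$. Hence $F$ is smooth on
$D\times U\times U$ and holomorphic in $\tau$, and the same is true of its
derivatives in $(z,w)$. Each of them is bounded on
$\{|\tau-t_0|\le2R\}\times S\times S$. Cauchy's estimates on discs of
radius $R$ yield
\[
\|\partial_t^mK_t\|_{C^\ell(S\times S)}\le C_{t_0,S,\ell}\,R^{-m}\,m!,
\qquad |t-t_0|\le R .
\]
Finitely many intervals $(t_0-R,t_0+R)$ cover $J$. The least of their radii
depends on neither $S$ nor $\ell$, and serves as $R_J$.
\end{proof}

\section{The derivative formula}\label{sec:formula}

\begin{proof}[Proof of \eqref{eq:formula}]
Fix $t>-1$ and $w\in\Omega$, and apply Theorem~\ref{th:projection} with
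$t_0=t$. It shows that $P_t$ preserves the space
$Y=\bigcup_{\sigma<t}L^2_\sigma\subset L^2_t$. Multiplication by
$\log\delta$ also preserves $Y$, and $K_t(\cdot,w)\in Y$ by \eqref{eq:K}.
Hence every $P_{t,\alpha}(K_t(\cdot,w))$ is well defined.

Now fix $\sigma<t$ as in that theorem. By \eqref{eq:K}, the map
$x\mapsto K_{t+x}(\cdot,w)$ is analytic near $0$ with values in
$A^2_\sigma$. Thus, for small real $x$,
\[
K_{t+x}(\cdot,w)=\sum_{m\ge0}x^mk_m\quad\text{in }A^2_\sigma .
\]
Point evaluations are continuous on $A^2_\sigma$, so
$k_m(z)=\partial_t^mK_t(z,w)/m!$. With $\eta=(t-\sigma)/2$, we have
\[
\frac{|\log\delta|^j}{j!}\,\delta^\eta
\le\eta^{-j}e^{\eta|\log\delta|}\delta^\eta\le C\eta^{-j}.
\]
Therefore the expansion $\delta^x=\sum_jx^j(\log\delta)^j/j!$ converges in
$\mathcal L(L^2_\sigma,L^2_t)$ for $|x|<\eta$.

For small $x\ge0$ and $g\in A^2_t\subset A^2_{t+x}$,
\[
\langle g,\delta^xK_{t+x}(\cdot,w)\rangle_t
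=\langle g,K_{t+x}(\cdot,w)\rangle_{t+x}=g(w).
\]
This means that
\[
P_t\bigl(\delta^xK_{t+x}(\cdot,w)\bigr)=K_t(\cdot,w).
\]
The left-hand side is a convergent power series in $x$ with values in
$L^2_t$, so its coefficient of $x^m$ vanishes for $m\ge1$. Since
$P_tk_m=k_m$, we get
\[
k_m=\sum_{j=1}^m\frac1{j!}\,P_{t,j}k_{m-j},\qquad m\ge1 .
\]
Let $\Lambda_0$ consist of the empty tuple, with $\varnothing!=1$ and
$P_{t,\varnothing}=\Id$. Each element of $\Lambda_m$ is obtained in exactly
one way by appending some $j\in\{1,\dots,m\}$ to an element of
$\Lambda_{m-j}$. Induction on $m$ now gives
\[
k_m=\sum_{\alpha\in\Lambda_m}\frac1{\alpha!}\,P_{t,\alpha}k_0 .
\]
This is \eqref{eq:formula}, and Theorem~\ref{th:main} is proved.
\end{proof}

\end{document}
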